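\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage[shortlabels]{enumitem}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rk}[Thm]{Remark}
\makeatletter\let\c@equation\c@Thm\makeatother
\numberwithin{equation}{section}

\newcommand{\A}{\mathsf A}\newcommand{\B}{\mathsf B}\newcommand{\C}{\mathsf C}
\newcommand{\D}{\mathsf D}\newcommand{\K}{\mathsf K}\newcommand{\M}{\mathsf M}
\newcommand{\N}{\mathsf N}\newcommand{\Set}{\mathsf{Set}}\newcommand{\Top}{\mathsf{Top}}
\newcommand{\Gra}{\mathsf{Gra}}\newcommand{\Ord}{\mathrm{Ord}}\newcommand{\op}{\mathrm{op}}
\newcommand{\cL}{\mathcal L}\newcommand{\cR}{\mathcal R}\newcommand{\cX}{\mathcal X}
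\newcommand{\cG}{\mathcal G}\newcommand{\WE}{\mathcal W}\newcommand{\Cof}{\mathcal C}
\newcommand{\Fib}{\mathcal F}\newcommand{\VV}{\mathbf V}\newcommand{\two}{\mathbf 2}
\newcommand{\rlp}[1]{{#1}^{\boxslash}}\newcommand{\llp}[1]{{}^{\boxslash}{#1}}

\begin{document}
\title{Lifting model structures without accessibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garner, K\k{e}dziorek and Riehl proved that accessible weak factorization systems lift along left and right adjoints between locally presentable categories. We show that the same statement for \emph{arbitrary} weak factorization systems is equivalent to weak Vop\v{e}nka's principle. Under that principle, every class of maps in a locally presentable category generates a weak factorization system, acyclicity is the only obstruction to lifting a model structure to such a category, and every cotorsion pair of modules is complete. We also extend the lifting theorem, with no set-theoretic hypothesis, to \emph{bounded} weak factorization systems and locally bounded categories. This covers the Quillen, Str{\o}m and mixed model structures on topological spaces.
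\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many model structures are obtained by transporting a known one across an adjunction. One starts from a model structure $(\WE,\Cof,\Fib)$ on $\M$ and an adjunction of one of the forms
\begin{equation}\label{eq:adj}
F\dashv U\colon \C\to\M \qquad\text{or}\qquad V\dashv W\colon \M\to\K .
\end{equation}
The \emph{right-lifting} along $U$ is the model structure on $\C$, if there is one, whose weak equivalences and fibrations are the maps sent by $U$ to such. The \emph{left-lifting} along $V\colon\K\to\M$ is defined in the same way from the weak equivalences and cofibrations.

Two things can go wrong. An acyclicity condition may fail, and this is a matter of homotopy theory. Or the required factorizations may not exist, and this is a matter of size. For combinatorial model categories the second problem is settled by the small object argument on the right, and by Makkai and Rosick\'y~\cite{MR} on the left; see also~\cite{BHKKRS}. The most general result known to us is that of Garner, K\k{e}dziorek and Riehl~\cite{GKR}, which corrects~\cite{HKRS} and builds on~\cite{BG}. It provides the factorizations when the categories are locally presentable and the factorizations of $\M$ are given by accessible functors. The later theory of weak model categories in~\cite{Henry} has the same size hypotheses.

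Our first aim is to decide whether accessibility is needed. The answer is that it can be deleted, together with functoriality and every hypothesis on $\M$, \emph{if and only if} weak Vop\v{e}nka's principle holds (Theorem~\ref{thm:A}). By work of Wilson~\cite{Wilson}, this principle is consistent relative to a Woodin cardinal. It also implies that measurable cardinals exist, so it is not provable.

The positive half rests on the fact that, under this principle, \emph{any} class of maps in a locally presentable category generates a weak factorization system. Some related consequences of large cardinals were known. Ad\'amek and Rosick\'y~\cite{ARinj} obtained weak reflections into injectivity classes; this gives a factorization whose right half is as desired, but does not put the left half in the left class. Casacuberta and Guti\'errez~\cite{CG} obtained homotopical localizations at arbitrary classes of maps. Cox and Rosick\'y~\cite{CR} proved from the full Vop\v{e}nka principle that small projectivity classes are accessible. In module theory, Salce~\cite{Salce} asked whether every cotorsion pair of abelian groups is complete. Eklof and Shelah~\cite{ES} showed that this can fail. Cox~\cite{Cox} showed that it is consistent, relative to Vop\v{e}nka's principle, for all hereditary rings, and asked whether ZFC provides a counterexample over some other ring. Corollary~\ref{cor:salce} shows that it does not, unless Woodin cardinals are inconsistent.

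We construct factorizations by the dual of the small object argument. This has no reason to converge, since locally presentable categories have hardly any cosmall objects, and we do not make it converge. We show instead that any continuous tower indexed by the ordinals has a stage which is a retract of all later stages, and that one may stop there.

Our second aim is to improve~\cite{GKR} without large cardinals, and in particular to reach categories of topological spaces. These are not locally presentable, so that applications such as~\cite{Gaucher} work with a locally presentable substitute. We introduce \emph{bounded} functors, which make sense between arbitrary categories and include the accessible ones, and prove the lifting theorem for them (Theorem~\ref{thm:B}). It follows, for instance, that the injective model structure exists on diagrams of arbitrary spaces for each of the three standard model structures. In this setting no large cardinal can make the hypothesis on the factorizations redundant (Example~\ref{ex:top}).

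Section~\ref{sec:all} states both theorems and proves the positive half of the first. Section~\ref{sec:fail} contains the counterexamples, and Section~\ref{sec:bdd} treats the bounded case.

\section{Lifting arbitrary weak factorization systems}\label{sec:all}

\subsection{Background and statement of results}
We work in G\"odel--Bernays set theory with global choice. Categories are locally small. We write $\llp\cX$ and $\rlp\cX$ for the classes of maps having the left and the right lifting property against a class $\cX$.

\begin{Defn}
A \emph{weak factorization system} is a pair $(\cL,\cR)$ with $\cL=\llp\cR$ and $\cR=\rlp\cL$ such that every map is an $\cL$-map followed by an $\cR$-map. A \emph{functorial realization} is a functorial choice of such factorizations $f=Rf\circ Lf$; we write $E\colon\M^\two\to\M$ for the functor giving the middle object. Given~\eqref{eq:adj}, the \emph{left-lifting} and \emph{right-lifting} of a weak factorization system $(\cL,\cR)$ on $\M$ are the pairs
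\[
(V^{-1}\cL,\ \rlp{(V^{-1}\cL)})\qquad\text{and}\qquad(\llp{(U^{-1}\cR)},\ U^{-1}\cR),
\]
and are said to \emph{exist} when they are weak factorization systems.
\end{Defn}

By adjointness,
\begin{equation}\label{eq:gen}
V^{-1}\cL=\llp{(W\cR)}\qquad\text{and}\qquad U^{-1}\cR=\rlp{(F\cL)},
\end{equation}
so only the factorization axiom is in question. We do not require the factorizations of a model structure to be functorial.

\begin{Prop}[{\cite[Proposition~2.1.4]{HKRS}}]\label{prop:acyc}
Let $\M$ be a model category and let $\C$ and $\K$ be complete and cocomplete. If both weak factorization systems of $\M$ right-lift along $U$, then the model structure does so if and only if $\llp{(U^{-1}\Fib)}\subseteq U^{-1}\WE$. If both left-lift along $V$, then the model structure does so if and only if $\rlp{(V^{-1}\Cof)}\subseteq V^{-1}\WE$.
\end{Prop}

These are the right and left \emph{acyclicity conditions}. Let $\Gra$ be the category of sets with a binary relation. \emph{Weak Vop\v{e}nka's principle} (WVP) asserts that there is no full embedding $\Ord^\op\to\Gra$~\cite{ART}.

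\begin{Thm}\label{thm:A}
The following are equivalent.
\begin{enumerate}[(i)]
\item Weak Vop\v{e}nka's principle.
\item For every class $\cX$ of maps in a locally presentable category, the pairs $(\llp\cX,\rlp{(\llp\cX)})$ and $(\llp{(\rlp\cX)},\rlp\cX)$ are weak factorization systems.
\item Every weak factorization system on a category $\M$ left-lifts along every left adjoint $V\colon\K\to\M$ with $\K$ locally presentable.
\item Every weak factorization system on a category $\M$ right-lifts along every right adjoint $U\colon\C\to\M$ with $\C$ locally presentable.
\end{enumerate}
Moreover, (iii) and (iv) each imply (i) even when restricted to locally finitely presentable categories and to systems with a functorial realization.
\end{Thm}

The second theorem needs two definitions. The first is the standard setting of~\cite{FK,Kelly}, except that the word ``tame'' is ours.

\begin{Defn}\label{def:tame}
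Let $\A$ be a cocomplete category with an orthogonal factorization system whose left maps (\emph{covers}) are epic and whose right maps (\emph{embeddings}) are monic. Suppose that each object is the domain of only a set of covers, up to isomorphism. Let $\cG$ be a set of objects, and write $|X|$ for the set of \emph{points} $x\colon G_x\to X$ with $G_x\in\cG$. We call $\A$ \emph{tame} if $\sum_{x\in|X|}G_x\to X$ is a cover for every $X$. It is \emph{locally bounded} if also, for some regular cardinal $\lambda$, every point of a $\lambda$-directed union of embedded subobjects lies in one of them. Here the union is the image of the coproduct.
\end{Defn}

Every cocomplete, co-wellpowered category with a generating set is tame, with the epimorphisms as covers. Locally presentable categories are locally bounded, with the strong epimorphisms as covers. So are the categories of all spaces, of $k$-spaces, and of weak Hausdorff $k$-spaces, with surjections as covers and $\cG=\{\ast\}$. Both properties pass to diagram categories, with pointwise covers and the free diagrams on $\cG$ as generators.

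\begin{Defn}
A functor $\A\to\Set$ is \emph{bounded} if it is a quotient of a subfunctor of a small coproduct of representables. A functor $H\colon\A\to\B$ is \emph{bounded} if $\B(b,H-)$ is bounded for every $b\in\B$. A weak factorization system is \emph{bounded} if it has a functorial realization with $E$ bounded, and a model structure is \emph{bounded} if both its weak factorization systems are.
\end{Defn}

\begin{Thm}\label{thm:B}
Let $(\cL,\cR)$ be a bounded weak factorization system on a category $\M$, and consider adjunctions~\eqref{eq:adj}.
\begin{enumerate}[(i)]
\item If $\K$ is tame and $V$ is bounded, then the left-lifting along $V$ exists and is bounded.
\item If $\C$ is locally bounded and $F$ is bounded, then the right-lifting along $U$ exists and is bounded.
\end{enumerate}
\end{Thm}

Accessible functors are bounded, so this contains the existence statement of~\cite{GKR}. The hypothesis on $V$ or $F$ is often automatic; see Lemma~\ref{lem:ladj}.

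\begin{Cor}\label{cor:model}
Let $\M$ be a model category.
\begin{enumerate}[(i)]
\item Suppose that WVP holds and that $\C$ and $\K$ are locally presentable; or else that the model structure is bounded and the adjunctions are as in Theorem~\ref{thm:B}. Then each lifted model structure exists if and only if its acyclicity condition holds.
\item Suppose that WVP holds and $\M$ is locally presentable; or else that $\M$ is locally bounded and its model structure is bounded. Then $\M^\D$ admits the injective and the projective model structure for every small $\D$.
\item If WVP fails, then on each side there is a model structure which satisfies the acyclicity condition for an adjunction between locally presentable categories, but does not lift.
\end{enumerate}
\end{Cor}

\begin{proof}
Part (i) combines the two theorems with Proposition~\ref{prop:acyc}; tame categories are complete, as we recall in \S\ref{sec:functors}. For (iii), regard a weak factorization system which does not lift as a model structure in which every map is a weak equivalence.

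For (ii), the restriction $V\colon\M^\D\to\M^{\mathrm{ob}\,\D}$ has adjoints $F\dashv V\dashv W$. In the bounded case, Lemma~\ref{lem:closure} shows that $V$, $F$ and the pointwise model structure on $\M^{\mathrm{ob}\,\D}$ are bounded. Acyclicity is checked in the usual way. The functor $VF$ is given by coproducts, so $F\Cof\subseteq V^{-1}\Cof$, and hence $V$ sends each map in $\rlp{(V^{-1}\Cof)}$ to an acyclic fibration. The other condition is dual.
\end{proof}

\subsection{Splitting towers}
Write $\VV$ for the universe of sets and $\VV_\theta$ for the sets of rank less than $\theta$. We use WVP in the following form.

\begin{Thm}[Wilson~\cite{Wilson}]\label{thm:wilson}
WVP holds if and only if for every class $C$ there is a cardinal $\kappa$ with the following property. For every ordinal $\theta$ there is an elementary embedding $j$ of $\VV$ into a transitive class containing $\VV_\theta$, with critical point $\kappa$, such that $j(\kappa)>\theta$ and
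\[
j(C\cap\VV_\theta)\cap\VV_\theta=C\cap\VV_\theta .
\]
\end{Thm}

The clause $j(\kappa)>\theta$ is optional, as explained in the introduction of~\cite{Wilson}.

A \emph{tower} is a functor on $\Ord^\op$, with values $A_\alpha$ and transition maps $\pi_{\beta\alpha}\colon A_\beta\to A_\alpha$. It is \emph{continuous} if $A_\beta=\lim_{\alpha<\beta}A_\alpha$ at each limit ordinal $\beta$. Wilson obtains maps going up a tower of graphs by restricting $j$ and then projecting. We use the same device, and observe that for a continuous tower it produces sections.

\begin{Prop}\label{prop:split}
Assume WVP. For every continuous tower in a locally presentable category, there is an ordinal $\kappa$ such that $\pi_{\beta\kappa}$ is a split epimorphism for all $\beta\geq\kappa$.
\end{Prop}

\begin{proof}
A locally presentable category has a full, limit-preserving embedding into the presheaves on a small category $\D$, so we may suppose that the $A_\alpha$ are such presheaves. Let $t_\beta$ be the set consisting of $\D$ together with the restriction of the tower to the ordinals $\leq\beta$. Let $\kappa$ be given by Theorem~\ref{thm:wilson} for the class $C=\{(\beta,t_\beta):\beta\in\Ord\}$.

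Fix $\beta\geq\kappa$. Choose $\theta$ so that $(\alpha,t_\alpha)\in\VV_\theta$ for all $\alpha\leq\beta$, and take the corresponding $j$. The set $c=C\cap\VV_\theta$ is a function whose values are towers of presheaves, each extending the earlier ones. By elementarity and absoluteness, the same is true of $j(c)$. Now $j(c)(j(\beta))=j(t_\beta)$, while $j(c)(\beta)=t_\beta$ since $c\subseteq j(c)$. Thus $j(t_\beta)$ is a tower $(A'_\alpha,\pi'_{\gamma\alpha})$ of presheaves on $\D$, indexed by the ordinals $\leq j(\beta)$, which agrees with the given tower up to stage $\beta$.

If $\alpha<\kappa$, then $j(\alpha)=\alpha$, and so $j(t_\alpha)=t_\alpha$. It follows that $t_\alpha$ has rank less than $\kappa$; for otherwise $j(t_\alpha)$ would have rank at least $j(\kappa)>\theta$. So $j$ fixes every object and arrow of $\D$, and every element of $A_\alpha$ for $\alpha<\kappa$. In particular, $x\mapsto j(x)$ is a map of presheaves $A_\kappa\to j(A_\kappa)=A'_{j(\kappa)}$. Since $j(\kappa)>\beta$, we may define
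\[
s\colon A_\kappa\to A_\beta,\qquad s(x)=\pi'_{j(\kappa)\beta}(j(x)).
\]
For $\alpha<\kappa$ we have
\[
\pi_{\kappa\alpha}\pi_{\beta\kappa}s(x)=\pi'_{j(\kappa)\alpha}(j(x))=j(\pi_{\kappa\alpha}(x))=\pi_{\kappa\alpha}(x).
\]
The maps $\pi_{\kappa\alpha}$ are jointly monic by continuity, so $\pi_{\beta\kappa}s=1$.
\end{proof}

\subsection{Constructing the factorizations}
The tower used below is the dual of Quillen's; it is a Postnikov tower in the sense of~\cite{BHKKRS}.

\begin{proof}[Proof of Theorem~\ref{thm:A}, (i)$\Rightarrow$(ii)$\Rightarrow$(iii),(iv)]
Assume (i), and let $\cX$ be a class of maps in a locally presentable $\K$. The second pair in (ii) is the first pair for the class $\rlp\cX$. So it suffices to factor a given $f\colon X\to Y$ as a map in $\llp\cX$ followed by one in $\cR=\rlp{(\llp\cX)}$.

We build a continuous tower of objects $i_\alpha\colon X\to A_\alpha$ in the locally presentable category $X/\K$, starting from $i_0=f$. Given $i_\alpha$, consider the set of all triples $(p,u,v)$ in which $p\colon P\to Q$ belongs to $\cX\cap\VV_\alpha$, and $u\colon X\to P$ and $v\colon A_\alpha\to Q$ satisfy $pu=vi_\alpha$. With products indexed by this set, put
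\[
A_{\alpha+1}=A_\alpha\times_{\prod Q}\textstyle\prod P ,
\]
and let $i_{\alpha+1}$ have components $i_\alpha$ and the maps $u$. At limit stages take limits. The class $\cR$ contains $\cX$ and is closed under products, pullbacks and inverse transfinite composites. Hence every $\pi_{\alpha0}$ lies in $\cR$.

Take $\kappa$ as in Proposition~\ref{prop:split}. Since $f=\pi_{\kappa0}i_\kappa$, it remains to show that $i_\kappa\in\llp\cX$. Suppose that $pu=vi_\kappa$ with $p\in\cX$, and choose $\beta\geq\kappa$ with $p\in\VV_\beta$. The triple $(p,u,v\pi_{\beta\kappa})$ is used at stage $\beta$. So there is a projection $w\colon A_{\beta+1}\to P$ with
\[
wi_{\beta+1}=u\qquad\text{and}\qquad pw=v\pi_{\beta+1,\kappa}.
\]
Let $s$ be a section of $\pi_{\beta+1,\kappa}$ in $X/\K$. Then $wsi_\kappa=u$ and $pws=v$, so $ws$ is the required filler.

This proves (ii). Statements (iii) and (iv) follow from (ii) by~\eqref{eq:gen}.
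\end{proof}

\begin{Rk}
The stage $\kappa$ depends on $f$, and we do not claim that these factorizations can be made functorial on all of $\K^\two$. They can on any small subcategory $\D\subseteq\K^\two$. Indeed, by (iii) the pointwise left maps in $\K^\D$ form the left class of a weak factorization system. Its right maps are pointwise right maps, as in the proof of Corollary~\ref{cor:model}, and we factor $\mathrm{dom}\to\mathrm{cod}$.
\end{Rk}

Recall that a \emph{cotorsion pair} consists of classes $\mathcal A$ and $\mathcal B$ of modules, each of which is the $\mathrm{Ext}^1$-orthogonal of the other. It is \emph{complete} if every module is the quotient of a member of $\mathcal A$ by a member of $\mathcal B$; the dual condition then follows~\cite{Salce}.

\begin{Cor}\label{cor:salce}
Under WVP, every cotorsion pair of modules over every ring is complete.
\end{Cor}

\begin{proof}
Let $\cX$ be the class of epimorphisms with kernel in $\mathcal B$, and factor $0\to M$ as a map $0\to A$ in $\llp\cX$ followed by $q\colon A\to M$ in $\rlp{(\llp\cX)}$. Every extension of $A$ by a member of $\mathcal B$ splits, so $A\in\mathcal A$.

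A monomorphism lifts against an epimorphism whenever $\mathrm{Ext}^1$ from the cokernel of the first to the kernel of the second vanishes. So $q$ has the right lifting property against all monomorphisms with cokernel in $\mathcal A$. As $\mathcal A$ contains the free modules, $q$ is surjective. If $P$ is free and $P/K\in\mathcal A$, then every map $K\to\ker q$ extends to $P$, whence $\mathrm{Ext}^1(P/K,\ker q)=0$. Thus $\ker q\in\mathcal B$.
\end{proof}

\section{The failure of lifting}\label{sec:fail}

We now prove the rest of Theorem~\ref{thm:A}. Write $X\leq Y$ when there exists a map $X\to Y$.

\begin{Defn}
A \emph{gap} in a category $\N$ is a functor from the ordinal sum $\Ord+\Ord^\op$, written
\[
D_0\to D_1\to\cdots\to D_\gamma\to\cdots\cdots\to S_\beta\to\cdots\to S_1\to S_0 ,
\]
such that no object $Z$ satisfies $D_\gamma\leq Z\leq S_\beta$ for all $\gamma$ and $\beta$.
\end{Defn}

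\begin{Prop}\label{prop:gap}
Let $\N$ have finite products, finite coproducts and a gap. Then $\N\times\N$ has a functorial weak factorization system which does not right-lift along the diagonal $\Delta\colon\N\to\N\times\N$, and another which does not left-lift along $\Delta$.
\end{Prop}

\begin{proof}
The hypotheses are self-dual, so we treat right-lifting. Let $X\in\N$. If $D_\gamma\not\leq X$ for some $\gamma$, put $\Phi X=D_\gamma$ for the least such $\gamma$. Otherwise $X\not\leq S_\beta$ for some $\beta$, and we put $\Phi X=S_\beta$ for the least such $\beta$. If $X\leq Y$, then the position of $\Phi X$ in $\Ord+\Ord^\op$ is at most that of $\Phi Y$. The maps of the gap therefore make $\Phi$ into a functor $\N\to\N$.

Let $\mathcal Z=\{X:\Phi X\leq X\}$. Every $X\in\mathcal Z$ satisfies $D_\gamma\leq X$ for all $\gamma$, by the definition of $\Phi$. Every $S_\beta$ lies in $\mathcal Z$, since $\Phi S_\beta=S_{\beta'}$ for some $\beta'>\beta$. By the definition of a gap, no member of $\mathcal Z$ maps to all the others.

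In $\N\times\N$, let $\mathcal Y=\{(X,X'):\Phi X\leq X'\}$, a class closed under retracts. The functor $T(X,X')=(X,X'+\Phi X)$ takes values in $\mathcal Y$, and every map from an object $A$ to a member of $\mathcal Y$ factors through the evident natural map $\eta_A\colon A\to TA$. Put
\[
\cL=\llp{\{B\to1:B\in\mathcal Y\}}\qquad\text{and}\qquad\cR=\rlp\cL .
\]
Any $f\colon A\to B$ factors functorially as $A\to TA\times B\to B$. The first map $(\eta_A,f)$ is in $\cL$, and the second is in $\cR$ as a pullback of $TA\to1$. So $(\cL,\cR)$ is a weak factorization system. If $B\to1$ is in $\cR$, then $\eta_B\in\cL$ has a retraction; thus $B\to1$ is in $\cR$ exactly when $B\in\mathcal Y$.

Consequently $Z\to1$ lies in $\Delta^{-1}\cR$ exactly when $Z\in\mathcal Z$. If the right-lifting existed, then factoring $0\to1$ would give a member of $\mathcal Z$ which maps to all the others.
\end{proof}

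Write $\mathsf{Fam}(\B)$ for the category of set-indexed families of objects of $\B$. A map $(B_i)_{i\in I}\to(B'_k)_{k\in I'}$ is a function $h\colon I\to I'$ together with maps $B_i\to B'_{h(i)}$.

\begin{Lemma}\label{lem:gap}
If $G\colon\Ord^\op\to\A$ is a functor with $G_\alpha\not\leq G_{\alpha+1}$ for all $\alpha$, then $\mathsf{Fam}(\A\times\Gra)$ has a gap.
\end{Lemma}

\begin{proof}
Let $K_\xi$ be the ordinal $\xi$ with the relation $\neq$, and let $1$ be the terminal graph, a single loop. Let $D_\gamma$ be the family $(G_\xi,K_\xi)_{\xi<\gamma}$, and let $S_\beta$ be $D_\beta$ with one further member $(G_\beta,1)$ of index $\beta$. The maps between the $D_\gamma$ are inclusions. A map into $S_\beta$ is the identity on members of index $\xi<\beta$, and sends each member of index $\xi\geq\beta$ to $(G_\beta,1)$ using $G_\xi\to G_\beta$. This defines a functor on $\Ord+\Ord^\op$.

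Suppose that $Z=(A_i,B_i)_{i\in I}$ lies in between. Choose $\gamma$ of greater cardinality than every $B_i$. A map $D_{\gamma+1}\to Z$ sends $(G_\gamma,K_\gamma)$ to some $(A_i,B_i)$. It identifies two vertices of $K_\gamma$, so $B_i$ has a loop. A map $Z\to S_{\gamma+1}$ must then send $(A_i,B_i)$ to $(G_{\gamma+1},1)$, the only member with a loop. Hence $G_\gamma\leq A_i\leq G_{\gamma+1}$, a contradiction.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:A}]
If WVP fails, Lemma~\ref{lem:gap} applies with $\A=\Gra$. The category $\N=\mathsf{Fam}(\Gra\times\Gra)$ is locally finitely presentable, being the category of models of a three-sorted universal Horn theory. The diagonal has both adjoints, and so Proposition~\ref{prop:gap} refutes the restricted forms of both (iii) and (iv).
\end{proof}

Once topologies are allowed, the same construction needs no set-theoretic assumption.

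\begin{Ex}\label{ex:top}
Let $S=\{0,\infty\}$ be indiscrete and let $\A=\Top/S$. For an infinite cardinal $\mu$, let $T_\mu=\mu^+\cup\{\infty\}$, where a set is closed if it contains $\infty$ or has cardinality at most $\mu$. We map $T_\mu$ to $S$ by sending $\mu^+$ to $0$ and $\infty$ to $\infty$. Recursively, let $G_\alpha$ be the product in $\A$ of the $T_{\mu_\gamma}$ for $\gamma<\alpha$, and let $\mu_\alpha$ be an infinite cardinal at least the size of $G_\alpha$. The projections make $G$ a functor on $\Ord^\op$.

In $G_\alpha$, the unique point over $\infty$ is in the closure of the other points. A map $G_\alpha\to T_{\mu_\alpha}$ over $S$ would send those other points into a closed set missing $\infty$, so there is no such map. Thus $G_\alpha\not\leq G_{\alpha+1}$, and $\N=\mathsf{Fam}(\A\times\Gra)$ has a gap.

This $\N$ is topological, with small fibres, over a presheaf category. It is therefore locally bounded, with the surjections as covers and the discrete structures on representables as generators. The diagonal and its left adjoint are bounded by Lemma~\ref{lem:closure} below. So by Proposition~\ref{prop:gap}, both parts of Theorem~\ref{thm:B} become false if the weak factorization system is only assumed functorial.
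\end{Ex}

\section{Lifting bounded weak factorization systems}\label{sec:bdd}

As in~\cite{GKR}, we obtain the lifted factorizations from cofree coalgebras and free algebras. The existence of these was deduced there from limit theorems for accessible categories, and it is this step that we must replace.

\subsection{Bounded functors}\label{sec:functors}
In a tame category, maps which agree on points are equal. By orthogonality, a map factors through an embedding as soon as its composites with all points do. Strong epimorphisms are covers, and if $gf$ is a cover then so is $g$.

Tame categories are also complete. Indeed, given a cone over a small diagram, coequalize all pairs of points of its vertex which have the same images under the cone. The new vertex is covered by a coproduct of generators of bounded size. So the cocomplete category of cones has a weakly terminal set, and hence a terminal object.

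\begin{Lemma}\label{lem:closure}
\leavevmode
\begin{enumerate}[(i)]
\item Right adjoints, accessible functors between locally presentable categories, and composites of bounded functors are bounded.
\item Let $\A$ have coproducts. Bounded functors $\A\to\B$ are closed under small pointwise limits. A functor $\A\to\B^\D$, with $\D$ small, is bounded if its components are. If $\B$ is tame, then $H\colon\A\to\B$ is bounded provided that $\B(G,H-)$ is bounded for all $G\in\cG$.
\item Let $\A$ have coproducts, let $\B$ be locally bounded, and let $H\colon\A\to\B$. Suppose given bounded subfunctors $S_G\subseteq\B(G,H-)$, for $G\in\cG$, such that the points in the sets $S_G(X)$ jointly cover $HX$ for each $X$. Then $H$ is bounded. In particular, bounded functors $\A\to\B$ are closed under small pointwise colimits.
\end{enumerate}
\end{Lemma}

\begin{proof}
Bounded set-valued functors are closed under subfunctors, quotients and small coproducts. This gives closure under composition in (i). For a right adjoint $H$, the functor $\B(b,H-)$ is representable, and for an accessible $H$ it is a small colimit of representables.

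If $\A$ has coproducts, then products of representables are representable. By distributivity, bounded functors $\A\to\Set$ are then closed under small products. In each case of (ii), the functor to be tested is a subfunctor of such a product.

For (iii), note that $HX$ is the $\lambda$-directed union of the images of families $(s_k)_{k\in J}$ of fewer than $\lambda$ of the given points. So every point of $HX$ has the form $ut$, where $e\colon\sum_{k\in J}G_k\to Z$ is a cover, $t\colon G\to Z$ is a point, and $ue=(s_k)$ for such a family. Up to isomorphism there is only a set of possible data $((G_k),e,t)$. For each, the families which factor through $e$, necessarily uniquely as $ue$, form a subfunctor of $\prod_kS_{G_k}$. This subfunctor maps naturally to $\B(G,H-)$ by $(s_k)\mapsto ut$. These maps are jointly surjective, so $H$ is bounded by (ii). For a colimit of bounded functors $H_i$, take $S_G$ to be the joint image of the $\B(G,H_i-)$.
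\end{proof}

In particular, if $\A$ has coproducts then $\mathrm{dom},\mathrm{cod}\colon\A^\two\to\A$ are bounded, being right adjoints. Hence $H^\two$ is bounded whenever $H\colon\A\to\B$ is.

\begin{Lemma}\label{lem:ladj}
A left adjoint $H\colon\A\to\B$ from a tame to a locally bounded category is bounded if it preserves covers. It is always bounded if $\A$ or $\B$ is locally presentable, or if $\B$ is a category of diagrams of spaces or of $k$-spaces.
\end{Lemma}

\begin{proof}
If $H$ preserves covers, then $HX$ is covered by the points $Hx\circ y$ with $x\in|X|$ and $y\in|HG_x|$. These form quotients of coproducts of representables, so Lemma~\ref{lem:closure}(iii) applies.

Left adjoints preserve epimorphisms and strong epimorphisms, and boundedness of $H$ does not depend on the choice of covers. This deals with all cases except that of locally presentable $\B$, for which it suffices to see that $\B$ is locally bounded with all epimorphisms as covers. The epimorphisms are the maps whose cokernel pair has invertible codiagonal. They therefore form an accessible, accessibly embedded subcategory of $\B^\two$, by the limit theorem for accessible categories~\cite[Theorem~5.1.6]{MP}. So the strong monomorphisms are the maps orthogonal to a certain set of epimorphisms, and are closed under $\mu$-filtered colimits for some $\mu$. Unions of $\mu$-directed families of strong subobjects are thus colimits, and the generators are $\mu$-presentable if $\mu$ is large enough.
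\end{proof}

\subsection{Cofree coalgebras and free algebras}
Let $T$ be a bounded endofunctor of a tame category $\A$. Unwinding the definition, we obtain a set $\Sigma$, objects $a_\sigma\in\A$ and $G_\sigma\in\cG$ for $\sigma\in\Sigma$, and partial functions $\sigma\colon\A(a_\sigma,X)\rightharpoonup\A(G_\sigma,TX)$ for all $X$, such that:
\begin{enumerate}[(a)]
\item if $\sigma(\varphi)$ is defined and $h\colon X\to Y$, then $\sigma(h\varphi)$ is defined and equals $Th\circ\sigma(\varphi)$;
\item every point of $TX$ is of the form $\sigma(\varphi)$.
\end{enumerate}
The next proof adapts the method of identifying points with the same behaviour, familiar from coalgebras for set functors~\cite{AM,Barr}. It uses quotients and not subcoalgebras, so $T$ need not preserve embeddings.

\begin{Prop}\label{prop:cofree}
Let $(T,\epsilon)$ be a bounded copointed endofunctor of a tame category $\A$. The forgetful functor from $(T,\epsilon)$-coalgebras has a right adjoint, and the induced comonad on $\A$ is bounded.
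\end{Prop}

\begin{proof}
A \emph{marking} of a coalgebra $\xi\colon X\to TX$ is a choice, for each $x\in|X|$, of $\sigma_x$ and $\varphi_x$ with $\xi x=\sigma_x(\varphi_x)$. Let $\Omega$ be the disjoint union of the sets $|a_\sigma|$. Finite words in $\Omega$ act partially on $|X|$: the empty word acts trivially, and $x\cdot nw=(\varphi_xn)\cdot w$ if $n\in|a_{\sigma_x}|$. Given also a map $h\colon X\to Y$ in $\A$, define the \emph{behaviour} of $x$ to be the partial function
\[
b(x)\colon\Omega^*\rightharpoonup\Sigma\times|Y|,\qquad w\mapsto(\sigma_{x\cdot w},\,h\circ(x\cdot w)).
\]
For fixed $Y$ there is only a set of possible behaviours.

Take a small family of marked coalgebras $(X_i,\xi_i)$ with maps $h_i\colon X_i\to Y$. Let $q=(q_i)\colon\sum X_i\to Z$ be the universal map such that $q_ix=q_kx'$ whenever $x\in|X_i|$ and $x'\in|X_k|$ have the same behaviour. Clearly $(h_i)$ factors through $q$. We claim that $Z$ has a coalgebra structure making each $q_i$ a coalgebra map.

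Suppose that $b(x)=b(x')$. Then $\sigma_x=\sigma_{x'}=\sigma$, say, and $b(\varphi_xn)=b(\varphi_{x'}n)$ for all $n\in|a_\sigma|$. So $q_i\varphi_x$ and $q_k\varphi_{x'}$ agree on points, and are equal. By (a),
\[
Tq_i\circ\xi_ix=\sigma(q_i\varphi_x)=\sigma(q_k\varphi_{x'})=Tq_k\circ\xi_kx'.
\]
Hence the maps $Tq_i\circ\xi_i$ induce a map $Z\to TZ$. It is a section of $\epsilon_Z$ because $q$ is epic. This proves the claim.

Apply the claim to a single coalgebra. The map $q$ is a regular epimorphism, so $Z$ is covered by a coproduct of generators, one for each behaviour which occurs. Thus $Z$ lies in a set of isomorphism classes depending only on $Y$. This is the solution set condition. Since the forgetful functor creates colimits, it has a right adjoint. Write $QY$ for the cofree coalgebra on $Y$, and $\hat h\colon X\to QY$ for the coalgebra map corresponding to $h$.

It remains to show that $Q$ is bounded. Applying the claim to two coalgebras shows that the point $\hat hx$ depends only on $b(x)$. A behaviour may be viewed as a partial function $\tau\colon\Omega^*\rightharpoonup\Sigma$ together with a map $u\colon a_\tau\to Y$, where $a_\tau=\sum_{w\in\mathrm{dom}\,\tau}G_{\tau(w)}$. For fixed $\tau$, those $u$ for which $(\tau,u)$ is the behaviour of some point of some marked coalgebra over $Y$ form a subfunctor of $\A(a_\tau,-)$. On this subfunctor, $u\mapsto\hat hx$ is well defined and natural in $Y$. Every point of $QY$ arises in this way, as we see by marking $QY$ and taking $h$ to be the counit. Now apply Lemma~\ref{lem:closure}(ii).
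\end{proof}

For functors which preserve suitable unions, the existence part of the next result goes back to~\cite{Kelly}.

\begin{Prop}\label{prop:free}
Let $(T,\eta)$ be a bounded pointed endofunctor of a locally bounded category $\A$. The forgetful functor from $(T,\eta)$-algebras has a left adjoint, and the induced monad on $\A$ is bounded.
\end{Prop}

\begin{proof}
Choose a regular $\kappa\geq\lambda$ exceeding the cardinality of each $|a_\sigma|$. Let $\xi\colon TX\to X$ be an algebra and let $h\colon Y\to X$ be a map. For $\alpha\leq\kappa$, define $X_\alpha$ recursively as the embedded subobject of $X$ which is the joint image of:
\begin{itemize}
\item the points $hy$ for $y\in|Y|$;
\item the points of $X_\gamma$ for $\gamma<\alpha$;
\item the points $\xi\circ\sigma(\varphi)$, where $\sigma(\varphi)$ is defined and $\varphi\colon a_\sigma\to X$ factors through some $X_\gamma$ with $\gamma<\alpha$.
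\end{itemize}
The subobject $m\colon X_\kappa\to X$ is the union of the chain $(X_\gamma)_{\gamma<\kappa}$, and $h$ factors through it. Any point of $TX_\kappa$ has the form $\sigma(\varphi)$. Since $a_\sigma$ has fewer than $\kappa$ points, $m\varphi$ factors through some $X_\gamma$ with $\gamma<\kappa$. Therefore $\xi\circ Tm\circ\sigma(\varphi)=\xi\circ\sigma(m\varphi)$ lies in $X_{\gamma+1}$. It follows that $\xi\circ Tm$ factors through $m$, so $X_\kappa$ is a subalgebra.

By induction, each $X_\alpha$ is covered by a coproduct of generators whose size is bounded in terms of $Y$ and $\alpha$. So $X_\alpha$ lies in a set of isomorphism classes independent of $X$. This gives the solution set condition. The forgetful functor creates limits, and so has a left adjoint $P$.

Now take $h$ to be the unit $Y\to PY$. Then $(PY)_\kappa=PY$ by freeness. By induction on $\alpha$, the assignment $Y\mapsto(PY)_\alpha$ is a subfunctor $P_\alpha$ of $P$. The points listed in its definition form a small union of subquotients of the functors $\A(G,-)$, $\A(G,P_\gamma-)$ and $\A(a_\sigma,P_\gamma-)$ with $\gamma<\alpha$. By induction and Lemma~\ref{lem:closure}(iii), every $P_\alpha$ is bounded, and hence so is $P=P_\kappa$.
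\end{proof}

\subsection{Cloven maps}
Fix a functorial realization of $(\cL,\cR)$ and a left adjoint $V\colon\K\to\M$. A \emph{cleavage} for $f\colon X\to Y$ in $\K$ is a map $s\colon VY\to E(Vf)$ with $s\circ Vf=L(Vf)$ and $R(Vf)\circ s=1$. By the retract argument, $f$ has a cleavage exactly when $Vf\in\cL$. The pairs $(f,s)$, and the maps of $\K^\two$ commuting with cleavages, form a category $\mathsf{Clov}$.

The next lemma is what the argument of~\cite[\S\S2.2--2.3]{GKR} proves. We include that argument to show that it uses no size hypothesis.

\begin{Lemma}\label{lem:clov}
Suppose that $\K$ has pushouts and that $\mathsf{Clov}\to\K^\two$ has a right adjoint, with induced comonad $Q$. Then the left-lifting along $V$ exists, and has a functorial realization with middle object $\mathrm{cod}\circ Q$.
\end{Lemma}

\begin{proof}
Let $(x,y)\colon(g,s)\to f$ be the counit at $f\colon X\to Y$, where $g\colon X'\to Z$. Each identity $1_A$ has the cleavage $L(1_{VA})$, and every map in $\K^\two$ from $1_A$ to a cloven map commutes with cleavages. So $(1,f)\colon1_X\to f$ factors through the counit by some $(z,w)$, and $xz=1$. The maps $(zx,wx)$ and $(1,g)$ from $1_{X'}$ to $(g,s)$ have the same composite with the counit, so $zx=1$. We may thus assume that $x=1$. This gives a functorial factorization $f=yg$ with $Vg\in\cL$.

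We must solve each lifting problem of a map $\ell\in V^{-1}\cL$ against $y$. After a pushout, we may suppose that $\ell\colon Z\to B$ and that we are given $k\colon B\to Y$ with $k\ell=y$. Since $V\ell\in\cL$, there is a map $t\colon VB\to E(V(\ell g))$ with
\[
t\circ V\ell=E(1,V\ell)\circ s\qquad\text{and}\qquad R(V(\ell g))\circ t=1 .
\]
Then $t$ is a cleavage for $\ell g$, and $(1,\ell)\colon(g,s)\to(\ell g,t)$ is a map of $\mathsf{Clov}$. Factor $(1,k)\colon\ell g\to f$ through the counit by $(1,r)\colon(\ell g,t)\to(g,s)$. Then $yr=k$. The endomorphism $(1,r\ell)$ of $(g,s)$ commutes with the counit, so $r\ell=1$. Hence $r$ is a filler.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For (i), given $f\colon X\to Y$ in $\K$, let
\[
Tf\colon X\longrightarrow Y\times_{WVY}WE(Vf)
\]
have as components $f$ and the transpose of $L(Vf)$. Projection to $Y$ makes $T$ a copointed endofunctor of the tame category $\K^\two$, and transposition identifies its category of coalgebras with $\mathsf{Clov}$. By Lemma~\ref{lem:closure}(i) and (ii), $T$ is bounded. Proposition~\ref{prop:cofree} and Lemma~\ref{lem:clov} now give the left-lifting, and show that its middle object functor is bounded.

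For (ii), given $g\colon X\to Y$ in $\C$, use the dual formula
\[
Tg\colon X+_{FUX}FE(Ug)\longrightarrow Y .
\]
This defines a pointed endofunctor of the locally bounded category $\C^\two$, which is bounded by Lemma~\ref{lem:closure}. Conclude by Proposition~\ref{prop:free} and the dual of Lemma~\ref{lem:clov}.
\end{proof}

\subsection{Topological examples}
It remains to exhibit bounded model structures which are not accessible. The factorizations below are known to exist~\cite{Garner,Strom,BR,Cole}; what we need is their boundedness.

\begin{Lemma}\label{lem:leibniz}
Let $\N$ and $\C$ be locally bounded, and let $F_0\to F_1$ be a natural transformation between bounded left adjoints $\N\to\C$, with conjugate $U_1\to U_0$. The maps $X\to Y$ of $\C$ for which $U_1X\to U_0X\times_{U_0Y}U_1Y$ is a split epimorphism form the right class of a bounded weak factorization system.
\end{Lemma}

\begin{proof}
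Write objects of $\N^\two$ as $A=(A_1\to A_0)$. Let $\cR$ be the class of maps with the right lifting property against $(0\to P)\to(P=P)$ for every $P\in\N$. A map $A\to B$ lies in $\cR$ exactly when $A_1\to A_0\times_{B_0}B_1$ is a split epimorphism. Taking $P=A_0\times_{B_0}B_1$, factor $A\to B$ through $(A_1+P\to A_0)$. The first factor is a pushout of one of the generating maps, and the second is in $\cR$. By Lemma~\ref{lem:closure}, $(\llp\cR,\cR)$ is thus a bounded weak factorization system.

Now right-lift it along $X\mapsto(U_1X\to U_0X)$. The left adjoint of this functor is $A\mapsto F_1A_1+_{F_0A_1}F_0A_0$, which is bounded by Lemma~\ref{lem:closure}.
\end{proof}

\begin{Prop}
Every set of maps in a locally bounded category generates a bounded weak factorization system. The Quillen, Str{\o}m and mixed model structures are bounded, on all spaces, on $k$-spaces and on weak Hausdorff $k$-spaces. Hence each of them induces both an injective and a projective model structure on every category of small diagrams.
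\end{Prop}

\begin{proof}
Given a set of maps $(A_k\to B_k)_{k\in J}$, apply Lemma~\ref{lem:leibniz} with $\N=\Set^J$, with $F_0Z=\sum_kZ_k\cdot A_k$ and with $F_1Z=\sum_kZ_k\cdot B_k$. These functors are bounded by Lemma~\ref{lem:ladj}. This proves the first statement, and so deals with the Quillen model structure.

Next take $\N=\C$ to be the category of spaces in question, with $F_0$ the identity and $F_1=(-)\times[0,1]$, which preserves surjections. The lemma shows that the Hurewicz fibrations are the right class of a bounded weak factorization system. This is the (acyclic cofibration, fibration) system of both the Str{\o}m and the mixed structure. To obtain the other factorization for the Str{\o}m structure, factor $f\colon X\to Y$ through its mapping cylinder $Mf$, and then apply the system just obtained to the homotopy equivalence $Mf\to Y$. The result is bounded by Lemma~\ref{lem:closure}.

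Finally, the acyclic fibrations of the mixed structure are the maps which are both Hurewicz fibrations and Quillen acyclic fibrations. Their weak factorization system is therefore the right-lifting, along the diagonal $\C\to\C\times\C$, of a product of two bounded systems. It is bounded by Theorem~\ref{thm:B}. The last statement is Corollary~\ref{cor:model}(ii).
\end{proof}

\end{document}
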